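# Bumpless pipe dreams and Bruhat chains: a short proof by hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that reading a bumpless pipe dream row by row gives a bijection onto certain chains in the Bruhat order. We give a short proof that assumes only the description of Bruhat covers. On the relevant permutations, a cover is a hop of a letter into a hole, and the six tiles are the six things that can happen to a column during a right-to-left sequence of hops. We also give short proofs of Yu's two applications.

## 1. Introduction

### The theorem

For $v\in S_n$ and $i<j$, the permutation $vt_{ij}$ is $v$ with its entries in positions $i$ and $j$ exchanged. The covers of the Bruhat order are as follows [BB, §2.1]:

$$
vt_{ij}\lessdot v\iff v(i)>v(j)\text{, and no } l \text{ with } i<l<j \text{ has } v(j)<v(l)<v(i). \tag{1}
$$

Such a cover is a *$k$-cover*, written $\lessdot_k$, if $i\le k<j$. A chain $u\lessdot_k\cdots\lessdot_k v$, possibly of length $0$, is an *increasing $k$-chain* if the smaller of the two exchanged values increases from each step to the next.

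A sequence $(w_1,\dots,w_{d+1})$ is a chain *compatible with* $(k_1,\dots,k_d)$ if for each $i$ there is an increasing $k_i$-chain from $w_i$ to $w_{i+1}$. Its *weight* is the sequence of differences $\ell(w_{i+1})-\ell(w_i)$, where $\ell$ counts inversions.

A *bumpless pipe dream* (BPD) is a filling of the $n\times n$ grid with the tiles

□ │ ─ ┌ ┘ ┼

that forms $n$ pipes, running from the right edge to the bottom edge, no two of which cross twice. Rows are numbered from the top and columns from the left. *Pipe $p$* is the pipe entering in row $p$. We write $D\in\mathrm{BPD}(w)$ if pipe $p$ exits in column $w(p)$ for all $p$. For $1\le k<n$, let $\mathrm{wt}(D)_k$ be the number of blank tiles □ in row $k$.

Let $w_0=[n,\dots,1]$ and

$$W_k=\{v\in S_n: v(k+1)>\dots>v(n)\},\qquad \{w_0\}=W_0\subseteq W_1\subseteq\dots\subseteq W_{n-1}=W_n=S_n .$$

Given $D$, let $u_k$ be the element of $W_k$ such that pipe $p$ leaves row $k$ in column $u_k(p)$, for all $p\le k$.

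**Theorem 1** (Yu [Y, Theorem 3.6]). *For every $w\in S_n$, the map $D\mapsto(u_{n-1},\dots,u_0)$ is a bijection from $\mathrm{BPD}(w)$ to the set of chains from $w$ to $w_0$ compatible with $(n-1,\dots,1)$. The weight of the chain is the reverse of $(n-1,\dots,1)-\mathrm{wt}(D)$.*

### Previous work

Lam, Lee and Shimozono [LLS] introduced BPDs and showed that they compute Schubert polynomials. Bergeron and Sottile [BS] gave a formula in terms of chains compatible with $(1,\dots,n-1)$, and Lenart and Sottile [LS] matched those chains with ordinary pipe dreams.

The only proof of Theorem 1 that I know is Yu's [Y, §3]; see also the extended abstract [Y′]. It treats the two directions separately. One algorithm turns a row into a chain (Lemma 3.10 there). A second builds a row from a chain (Definition 3.15). Three further lemmas restrict the possible chains, check that the tiles connect into the correct pipes, and repair the right end of the row (Lemmas 3.14, 3.17 and 3.18).

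### What is new

All three theorems below are Yu's, as is the reduction of Theorem 1 to a single row. The contribution is the proofs.

- **Theorem 1 (§2).** We identify covers with hops, and treat the entry of the new pipe as one more hop. A row is then the drawing of the hops. Its pipes are connected and correctly routed by construction, and one argument gives the bijection and the weight.
- **The Fomin–Stanley analogue (§3).** We prove it by a single induction using Monk's rule. This replaces the commutation lemmas for Dunkl elements and nil-Coxeter operators in [Y, §4.4].
- **The growth-diagram bijection (§4).** Hops reduce the five-case analysis of [Y, Remark 5.6] to one exceptional configuration. The argument works in both directions, so the Pieri rule is no longer needed.

Section 2 alone is the complete proof of the main theorem. No result of [Y] is assumed anywhere.

## 2. Proof of Theorem 1

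### Covers are hops

The *$k$-word* of $v\in W_k$ is $v^{-1}(1)\cdots v^{-1}(n)$, with every entry larger than $k$ written as $\circ$. We call the entries $1,\dots,k$ *letters*, the symbols $\circ$ *holes*, and the positions *columns*. Thus letter $p$ is in column $v(p)$. The hole hiding the entry $j$ is *hole $j$*. The holes are numbered $k+1,\dots,n$ from right to left, so the word determines $v$.

A *hop* is a replacement of consecutive symbols

$$\circ\,A\,p\ \longrightarrow\ p\,A\,\circ ,$$

where $p$ is a letter and $A$ is a possibly empty string of letters smaller than $p$.

**Lemma 2.** *Let $v\in W_k$. Every $u\lessdot_k v$ lies in $W_k$, and the words of these $u$ are exactly those obtained from the word of $v$ by one hop. The smaller exchanged value is the column where the letter lands.*

*Proof.* Let $p\le k<j$. By (1), $vt_{pj}\lessdot v$ if and only if, in $v^{-1}$, the entry $j$ is left of $p$ and no entry between them lies in the interval $(p,j)$. That interval contains every letter larger than $p$, and the number of every hole to the right of hole $j$. So the condition says that $p$ can hop into hole $j$. A hop preserves the order of the holes, so $vt_{pj}\in W_k$. The smaller exchanged value is $v(j)$, the landing column. ∎

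Call a sequence of hops a *sweep* if its landing columns strictly decrease. By Lemma 2, increasing $k$-chains ending at $v\in W_k$, read downwards, are the same as sweeps starting from the word of $v$.

**Lemma 3.** *Suppose a hop lands in column $a$ and moves hole $j$, and the next hop goes from column $b'$ to column $a'$ and moves hole $j'$. Then*

$$a'<a\iff b'\le a\iff j'>j .$$

*Proof.* The first hop produces $pA\circ$, with $p$ in column $a$. No letter to the right of $p$ can now pass it: the letters of $A$ are too small, and the others are blocked by the hole. So $a'<a$ implies $b'\le a$, and the converse is trivial. The holes left of column $a$ are those left of hole $j$, which are those numbered above $j$. ∎

(The first equivalence is a case of Beligan's non-nesting property; see [L, §2.2].)

In particular, a sweep moves each hole at most once, in increasing order of their numbers. Hence *a sweep is determined by its first and last words*.

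### Rows are sweeps

Pipes travel down and to the left. If $p<q$, then pipe $p$ starts northwest of pipe $q$. At each crossing the two change sides, and the one arriving on the southeast side is horizontal. So $q$ is horizontal at their first crossing, and $p$ would be horizontal at a second. This gives the standard local form of the ban on double crossings:

$$\text{at every crossing, the horizontal pipe has the larger label.} \tag{2}$$

Let $1\le k\le n$ and $v\in W_{k-1}$. A *$k$-th row under $v$* is a $1\times n$ strip of matching tiles, satisfying (2), with the following boundary. Pipe $k$ enters from the right, each pipe $p<k$ enters from the top in column $v(p)$, and nothing else meets the top or left edge. The pipes leave through the bottom in columns $u(1),\dots,u(k)$ for a unique $u\in W_k$, the *output* of the row.

**Proposition 4.** *The $k$-th rows under $v$ with output $u$ are in bijection with the sweeps from the $k$-word of $v$ to the $k$-word of $u$. A sweep of $m$ hops corresponds to a row with $n-k-m$ blanks.*

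*Proof.* Let $\alpha$ be the $(k-1)$-word of $v$, and put the letter $k$ in an extra column $n+1$. Being the largest letter, it can hop into the rightmost hole. Call this *hop $0$*. It leaves the $k$-word of $v$ in columns $1,\dots,n$, and all holes of that word are left of the letter $k$. So sweeps from the $k$-word of $v$ correspond to sweeps from $\alpha k$ that begin with hop $0$.

If hop $i$ goes from column $b_i$ to column $a_i$, Lemma 3 gives

$$n+1=b_0>a_0\ge b_1>a_1\ge\dots\ge b_m>a_m. \tag{3}$$

Draw the paths of the letters. Each comes in to the midline of the strip (from the top, or from the right in the case of $k$), makes its hops along the midline, and leaves through the bottom. By (3), a column lies in at most one interval $[a_i,b_i]$, unless it is a common endpoint $a_i=b_{i+1}$. So each column has one of six histories:

| In $\alpha$ it holds | What happens | Drawing |
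|---|---|:-:|
| a hole | nothing | □ |
| a hole | a letter lands and stays | ┌ |
| a hole | a letter lands and hops on | ─ |
| a letter | nothing | │ |
| a letter | it hops away | ┘ |
| a letter | a larger letter hops over it | ┼ |

The drawing is therefore a row, and its output is given by the last word of the sweep.

Conversely, take a row and cut the horizontal parts of its pipes at the centres of the tiles ─. Read the pieces from right to left. Each starts at the right edge, at a ┘, or at the ─ where the previous piece ended. It passes only tiles ┼, which lie under smaller letters of $\alpha$ by (2). It ends at a ─ or ┌, under a hole of $\alpha$. Earlier pieces do not touch the columns left of its start. So the pieces are the hops of a sweep beginning with hop $0$. Drawing and cutting undo each other.

Finally, $\alpha$ has $n-k+1$ holes. Letters land in $m+1$ of them, and the others give the blanks. ∎

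**Example.** Take $n=7$ and $k=4$.

```
column   1 2 3 4 5 6 7   8
start    ∘ 2 ∘ 1 ∘ 3 ∘   4
hop 0    ∘ 2 ∘ 1 ∘ 3 4        v = 4267531
hop 1    ∘ 2 ∘ 1 3 ∘ 4            4257631
hop 2    ∘ 2 3 1 ∘ ∘ 4        u = 4237651
row      □ │ ┌ ┼ ─ ┘ ┌
```

*Proof of Theorem 1.* By (2), a BPD is a stack of $n$ rows in which the $k$-th lies under $u_{k-1}$ and has output $u_k$, where $u_0=w_0$. By Proposition 4, such a row exists exactly when there is an increasing $k$-chain from $u_k$ to $u_{k-1}$. It is then unique, because a sweep is determined by its ends. It has $n-k-(\ell(u_{k-1})-\ell(u_k))$ blanks.

The requirement $u_k\in W_k$ holds automatically in a compatible chain ending at $w_0$, by Lemma 2 and induction on $k$. An $n$-word has no holes, so there is always exactly one last row, and $u_{n-1}=u_n$ is the permutation of the BPD. ∎

## 3. The Fomin–Stanley analogue

Following Yu, let the Fomin–Kirillov generators $d_{ij}$ [FK] act linearly on the right of $\mathbb Q[x_1,\dots,x_n][S_n]$. The rule is $v\odot d_{ij}=vt_{ij}$ if $vt_{ij}\lessdot v$, and $v\odot d_{ij}=0$ otherwise. Put

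$$B_{k,j}=d_{1j}+\dots+d_{kj},\qquad R_k=(x_k+B_{k,k+1})\cdots(x_k+B_{k,n}).$$

**Theorem 5** (Yu [Y, Proposition 4.1 and Theorem 4.2]). *With $\mathfrak S_w$ the Schubert polynomial,*

$$\sum_{w\in S_n}\ \sum_{D\in \mathrm{BPD}(w)}x^{\mathrm{wt}(D)}\,w\;=\;w_0\odot R_1\cdots R_{n-1}\;=\;\sum_{w\in S_n}\mathfrak S_w(x)\,w .$$

We use the following classical facts about $\mathfrak S_u=\mathfrak S_u(z_1,\dots,z_n)$, for $u\in S_n$ [M].

- $\mathfrak S_{w_0}=z_1^{n-1}z_2^{n-2}\cdots z_{n-1}$, and every $\mathfrak S_u$ has degree at most $n-j$ in $z_j$.
- If $u(j)<u(j+1)$, then $\mathfrak S_u$ is symmetric in $z_j,z_{j+1}$.
- *Monk's rule.* Let $I$ be the ideal generated by the symmetric polynomials in $z$ without constant term. Then
$$z_j\mathfrak S_u\equiv\sum_{l>j,\ u\lessdot ut_{jl}}\mathfrak S_{ut_{jl}}-\sum_{i<j,\ u\lessdot ut_{ij}}\mathfrak S_{ut_{ij}}\pmod I,$$
where all covers are taken in $S_n$.

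*Proof of Theorem 5.* For $v\in W_{k-1}$, a nonzero term in the expansion of $v\odot R_k$ is a sequence of $m$ hops with increasing hole numbers, weighted by $x_k^{n-k-m}$. By Lemma 3 these sequences are the sweeps. Proposition 4 now gives the first equality.

For the second, let $\langle f\rangle\in\mathbb Q[x]$, for $f\in\mathbb Q[x,z]$, be the value at $z=0$ of the polynomial

$$\partial f=\frac{\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,f(z_{\sigma(1)},\dots,z_{\sigma(n)})}{\prod_{i<j}(z_i-z_j)} .$$

Then $\langle f\rangle=0$ if $f\in I$, or if $f$ is symmetric in two of the $z$'s. Hence $\langle\mathfrak S_u\rangle=0$ for $u\ne w_0$, while $\langle\mathfrak S_{w_0}\rangle=1$. We also have the classical interpolation formula

$$\Big\langle \mathfrak S_u\prod_{i<j}(x_i-z_j)\Big\rangle=\mathfrak S_u(x). \tag{4}$$

Indeed, the polynomial $f$ in the brackets has degree at most $n-1$ in each $z_j$, so $\partial f$ does not depend on $z$. At $z=x$, only the term $\sigma=\mathrm{id}$ survives, and it gives $\mathfrak S_u(x)$.

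We compare the product in (4) with $R_1\cdots R_{n-1}$, one factor at a time. For $1\le k\le j\le n$, put

$$F_{k,j}=w_0\odot R_1\cdots R_{k-1}\,(x_k+B_{k,k+1})\cdots(x_k+B_{k,j}),$$

$$Q_{k,j}=\Big(\prod_{i<k}\ \prod_{l>i}(x_i-z_l)\Big)\,(x_k-z_{k+1})\cdots(x_k-z_j).$$

Note that $Q_{k,j}$ is symmetric in $z_{j+1},\dots,z_n$. We claim that

$$F_{k,j}=\sum_{u\in W_k}\langle\mathfrak S_uQ_{k,j}\rangle\,u. \tag{5}$$

By (4), the case $k=j=n$ finishes the proof. The case $k=j=1$ holds because $F_{1,1}=w_0$ and $Q_{1,1}=1$.

*From $(k,n)$ to $(k+1,k+1)$.* Neither $F$ nor $Q$ changes. Each new index $u\in W_{k+1}\setminus W_k$ has $u(k+1)<u(k+2)$, so its term vanishes by symmetry in $z_{k+1},z_{k+2}$.

*From $(k,j-1)$ to $(k,j)$.* By Lemma 2, $F_{k,j}$ is supported on $W_k$. Let $u\in W_k$. Since $u$ decreases after position $k$, Monk's rule gives

$$\langle\mathfrak S_uQ_{k,j}\rangle=x_k\langle\mathfrak S_uQ_{k,j-1}\rangle+\sum_{i\le k,\ u\lessdot ut_{ij}}\langle\mathfrak S_{ut_{ij}}Q_{k,j-1}\rangle .$$

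After position $k$, each $v=ut_{ij}$ in this sum differs from $u$ only by having a smaller $j$-th entry. So if $v\notin W_k$, then $v(j)<v(j+1)$, and its term vanishes by symmetry in $z_j,z_{j+1}$. By induction, the right side is therefore the coefficient of $u$ in $F_{k,j-1}\odot(x_k+B_{k,j})=F_{k,j}$. ∎

The last cancellation is modelled on the proof of Pieri's rule for Schur polynomials by alternants. Formula (4) is a form of the Cauchy identity, whose relevance was pointed out by Fomin [Y, §4.5]. Samuel [S] obtains related chain formulas from a general Pieri rule.

## 4. The growth-diagram bijection

Yu's map is defined using Lenart's local move [L, §3]. Given $a\lessdot_k b\lessdot_l c$, let $b^*$ be the other element strictly between $a$ and $c$. The move produces $a\lessdot_l b'\lessdot_k c$, where $b'=b^*$ if that choice satisfies these relations, and $b'=b$ otherwise. Lenart shows that the move is well defined, and that it is undone by the move with $k$ and $l$ exchanged.

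Repeated moves therefore carry a chain of $l$-covers down through a chain of $k$-covers. This is a bijection that preserves the two outer endpoints and the length of each chain.

Take a chain compatible with $(n-1,\dots,1)$ and ending at $w_0$, and fill in its increasing chains. In a first pass, carry the $1$-chain down through the $2$-chain, then the $3$-chain, and so on through the $(n-1)$-chain. In a second pass, carry the $2$-chain through the chains $3,\dots,n-1$. Continue until the order is reversed. This is Yu's map $\mathrm{flip}$.

**Theorem 6** (Yu [Y, Theorem 5.15]). *The map $\mathrm{flip}$ is a weight-reversing bijection from the chains from $w$ to $w_0$ compatible with $(n-1,\dots,1)$ to those compatible with $(1,\dots,n-1)$.*

With Theorem 1 and [LS], this gives a weight-preserving bijection between bumpless and ordinary pipe dreams.

We begin with two remarks. First, $W_k$ is closed under going down an $l$-cover for any $l\le k$. Such a cover either is a $k$-cover or leaves the positions after $k$ unchanged.

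Second, going up a chain of $1$-covers, the first entry increases and runs through exactly the values whose positions differ at the two ends. So every such chain is increasing and is determined by its ends.

**Lemma 7.** *Let $v_0\in W_k$. Let $v_0,\dots,v_r$ and $v_0',\dots,v_r'$ be descending chains of $k$-covers with $v_i'\lessdot_1v_i$ for all $i$. Then one is a sweep if and only if the other is.*

(Lenart [L, §3] proves a similar statement under different hypotheses.)

*Proof.* All these permutations lie in $W_k$. Let the hops $v_{i-1}\to v_i$ and $v'_{i-1}\to v'_i$ move holes $j_i$ and $j_i'$. Holes only move right, so the two routes from $v_{i-1}$ to $v_i'$ move the same set of holes. If $j_i\neq j'_i$, it follows that

$$t_{p,j_i}\,t_{1,j'_i}=t_{1,j_i}\,t_{q,j'_i},$$

where $p$ and $q$ are the letters making the two hops. Evaluating at $j_i$ gives $p=1$, and then $q=1$. Since $1$ can hop over nothing, the words contain

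$$v_{i-1}:\ \circ\circ1,\qquad v_i=v'_{i-1}:\ \circ\,1\,\circ,\qquad v_i':\ 1\circ\circ . \tag{6}$$

So either $j_i'=j_i$, or $j'_i=j_i+1$ and (6) holds. By Lemma 3, it remains to rule out two cases.

- Suppose $j_i<j_{i+1}$ but $j'_i\ge j'_{i+1}$. Then $j'_{i+1}=j'_i=j_i+1$. By (6), this hole is immediately followed by another hole in $v'_i$, so the next hop cannot move it.
- Suppose $j'_i<j'_{i+1}$ but $j_i\ge j_{i+1}$. Then $j_i=j_{i+1}=j'_{i+1}-1$. By (6) for $i+1$, this hole is immediately preceded by another hole in $v_i$, so the previous hop cannot have moved it. ∎

**Lemma 8.** *In a chain ending at $w_0$ and compatible with $(n-1,\dots,2)$ or with $(2,\dots,n-1)$, every permutation begins with $n$.*

*Proof.* Suppose $v(k)$ exceeds all later entries of $v$. We show that an increasing $k$-chain ending at $v$ moves no value larger than $v(k)$.

Otherwise, going down from $v$, consider the first step that moves such a value $b$. It exchanges $b$, in a position before $k$, with a value $a\le v(k)$ in a position after $k$. Let $c$ be the entry then in position $k$. Either $c=v(k)$, or $c$ was the smaller value of an earlier step. In both cases $a<c<b$, contradicting (1).

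For the order $(n-1,\dots,2)$, the top of the $k$-chain lies in $W_{k-1}$. So the statement just proved applies, and the initial $n$ never moves. For the order $(2,\dots,n-1)$, it shows by descending induction on $k$ that the $k$-chain agrees with $w_0$ in its first $k-1$ positions. ∎

*Proof of Theorem 6.* We use induction on $n$; the case $n\le2$ is trivial.

When the $1$-chain is about to pass through the $k$-chain, its top is reached from $w_0$ by $l$-covers with $l<k$, so it lies in $W_k$. Apply Lemma 7 to one $1$-cover at a time. The $k$-chain is increasing after the passage if and only if it was increasing before. Hence the first pass is a bijection onto the chains compatible with $(1,n-1,\dots,2)$.

The permutations beginning with $n$ form an upper interval of the Bruhat order. Deleting the initial $n$ identifies it with $S_{n-1}$, turns increasing $k$-chains into increasing $(k-1)$-chains, and commutes with local moves. By Lemma 8, the remaining passes are the map $\mathrm{flip}$ for $S_{n-1}$. For each starting permutation, they therefore match the chains compatible with $(n-1,\dots,2)$ bijectively with those compatible with $(2,\dots,n-1)$.

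Every $k$-chain keeps its length throughout, so the weight is reversed. ∎
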